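\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{algo}{Algorithm}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\fC}{\mathfrak C}
\newcommand{\dP}{d_{\mathrm P}}
\newcommand{\dS}{d_{\mathrm S}}
\newcommand{\xs}{x^\star}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{The Optimal Rate of Brownian Approximation\\
in Nonlinear Stochastic Approximation}
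\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Online inference for stochastic approximation treats the normalized path of
cumulative estimation errors as a Brownian motion. For Polyak--Ruppert
averaging, Li, Liang, and Zhang bounded the Prokhorov error of this
approximation by, at best, about $T^{-1/6}$. They asked for the optimal rate
when the algorithm may be chosen freely. We answer this question for
independent observations with sub-exponential noise and one evaluation per
observation. Over mean fields with a quadratic remainder at the root, the
minimax rate is $T^{-1/3}$ up to logarithmic factors. The upper bound holds for
the full vector-valued path in any fixed dimension, and is attained by an online
algorithm that knows neither the horizon nor the Jacobian. The lower bound
holds for every adaptive algorithm, even with Gaussian noise. We also show that
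no algorithm's path can follow the partial sums of the noise more closely than
$T^{-1/4}$, so the optimal rate is out of reach of the usual linearization. Our
algorithm passes this barrier by updating its Jacobian estimates so that, in a
Gaussian reference model, their errors remain exactly independent of its past
output.
\end{abstract}

\medskip
\noindent\textbf{MSC2020 subject classifications.}
Primary 62L20, 60F17; secondary 62C20, 62E17.

\section{Introduction}

Stochastic approximation (SA) locates a root $\xs$ of an unknown mean field $g$
from noisy evaluations at points chosen one at a time \cite{RM}. Averaging the
iterates gives an estimator with the efficient asymptotic covariance
\cite{Ruppert,PJ}. The functional version of this limit theorem underlies online
inference by random scaling \cite{Lee,LLZ23}. Such methods use the whole history
of a running estimate $\bar z_n$, through the path
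\[
 \Phi_T(n/T)=\frac{n(\bar z_n-\xs)}{\sqrt T},\qquad n=0,\dots,T .
\]
Their finite-sample guarantees rest on the distance between the law of $\Phi_T$
and that of a Brownian motion.

Li, Liang, and Zhang \cite{LLZ} quantified this distance for Polyak--Ruppert
averaging with step sizes proportional to $n^{-\alpha}$, $1/2<\alpha<1$. Their
bound on the Prokhorov distance of each scalar projection contains two competing
terms. One comes from the nonlinearity of $g$. The other, called algorithmic
smoothing, comes from the memory of the recursion. With all moments available,
the best balance gives an exponent approaching $1/6$. They also proved that
smoothing alone costs $T^{-(1-\alpha)/2}\sqrt{\log T}$ in a linear Gaussian
model. These results concern one prescribed recursion, and \cite{LLZ} ends by
asking what other algorithms can do. That is our subject:
\begin{center}
\emph{How close to Brownian motion can the error path of any SA algorithm be?}
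\end{center}

\subsection{Our contributions}

Let $Z_\star$ be Brownian motion with the efficient covariance. For classes of
models satisfying the quadratic-remainder condition of \cite{LLZ}, with
independent observations and sub-exponential noise, we prove
\[
 T^{-1/3}\ \lesssim\
 \inf_{\text{algorithms}}\ \sup_{\text{models}}\ \dP(\Phi_T,Z_\star)
 \ \lesssim\ T^{-1/3}(\log T)^{\kappa},
\]
where $\kappa$ is an absolute constant. The exponent is twice the one in
\cite{LLZ}, and the bound covers the vector-valued path. It is also smaller
than the \emph{lower} bound of \cite{LLZ} for every $\alpha\in(1/2,1)$.

The exponent reflects a conflict between locating the root and learning the
slope there. Here is the informal argument. A path within Prokhorov distance
$\delta$ of Brownian motion reveals its volatility to accuracy $\sqrt\delta$, so
the algorithm must learn the slope to that accuracy. Because $g$ may be curved,
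only queries within distance about $\sqrt\delta$ of the root help, and about
$\delta^{-2}$ queries must be placed that far out. Such queries are useless for
locating the root, and efficiency allows only about $\delta T$ useless queries.
Hence $\delta^{-2}\lesssim\delta T$.

Attaining this bound needs a new mechanism. The standard proof of a functional
limit theorem in SA shows that $\Phi_T$ is close to the partial sums of the
noise, and then approximates those sums. We prove that the first step has
worst-case error at least of order $T^{-1/4}$ for every algorithm. The errors
made in estimating the Jacobian therefore cannot all be small enough to discard.
Our algorithm instead makes them part of a different Brownian motion.

\subsection{Notation}

We write $\norm{\cdot}$ for the Euclidean and operator norms, and $\Pi_r$ for
projection onto the ball of radius $r$ about the origin. For a random vector,
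$\norm{Y}_{\psi_1}=\inf\{s>0:\E e^{\norm Y/s}\le2\}$. Constants $C,c>0$ may
change from line to line and depend only on the dimension $d$ and the constant
$B$ introduced below. The letter $\kappa$ denotes an absolute constant, which
may also change.

\subsection{Organization}

Section~\ref{sec:prelim} defines the problem. Section~\ref{sec:main} gives the
algorithm and the results, and Section~\ref{sec:upper} proves the upper bounds.
Section~\ref{sec:related} reviews related work. The appendices prove the
auxiliary lemmas and the lower bounds.

\section{Preliminaries}\label{sec:prelim}

\subsection{Algorithms and their partial-sum paths}

A \emph{model} consists of i.i.d.\ samples $\xi_1,\xi_2,\dots$ and a measurable
map $H(x,\xi)\in\R^d$, integrable in $\xi$ for each $x\in\R^d$. Put
\[
 g(x)=\E H(x,\xi),\qquad \epsilon(x,\xi)=H(x,\xi)-g(x).
\]
Let $\xs$ be the target root, $G$ the Jacobian of $g$ at $\xs$, and
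\[
 S=\operatorname{Cov}\epsilon(\xs,\xi),\qquad \Sigma=G^{-1}SG^{-\top}.
\]

\begin{definition}[Algorithm]
At step $n$, an algorithm chooses a \emph{query} $x_n$, observes the
\emph{response} $H(x_n,\xi_n)$, and then \emph{reports} a point $z_n$. Queries
and reports are measurable functions of the responses seen so far and of an
independent random seed. The path $\Phi_T$ is the linear interpolation of
\[
 \Phi_T(n/T)=\frac1{\sqrt T}\sum_{i=1}^n(z_i-\xs),\qquad n=0,\dots,T.
\]
\end{definition}

The running estimate is $\bar z_n=n^{-1}\sum_{i\le n}z_i$. Polyak--Ruppert
averaging is the case where $x_n$ follows the Robbins--Monro recursion and
$z_n=x_{n+1}$. Any sequence of online estimators $\theta_n$ is covered, by
taking $z_n=n\theta_n-(n-1)\theta_{n-1}$.

\subsection{Path-space metrics}

We use the metric of \cite{LLZ}. For continuous paths $f,f':[0,1]\to\R^d$, let
\[
 \dS(f,f')=\inf_\lambda\max\Bigl\{
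 \sup_{r<r'}\Bigl|\log\frac{\lambda(r')-\lambda(r)}{r'-r}\Bigr|,\
 \sup_r\norm{f(\lambda(r))-f'(r)}\Bigr\},
\]
where $\lambda$ ranges over the increasing homeomorphisms of $[0,1]$. The
Prokhorov distance $\dP(X,Y)$ is the infimum of those $\delta$ for which
$\Pp(X\in\cA)\le\Pp(Y\in\cA^\delta)+\delta$, and likewise with $X,Y$ exchanged,
for all Borel sets $\cA$. Here $\cA^\delta$ is the open $\delta$-neighborhood
of $\cA$.

We prove the upper bound in the uniform metric, which dominates $\dS$, and the
lower bound in $\dS$. The rate is therefore the same in both.

Let $Z_\star$ be Brownian motion on $[0,1]$ with covariance $\Sigma$. For a
class $\fC$ of models, define the minimax error
\[
 \mathcal R_T(\fC)=\inf_{\text{algorithms}}\ \sup_{\text{models in }\fC}\
 \dP(\Phi_T,Z_\star).
\]
The algorithms in the infimum may depend on $T$ and $\fC$.

\subsection{Quantitative model assumptions}

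Fix $B\ge1$. We consider classes $\fC$ that satisfy three assumptions with this
common constant.

\begin{assumption}[Quadratic remainder]\label{as:1}
In every model, $\norm{\xs}$, $\norm G$ and $\norm{G^{-1}}$ are at most $B$, and
\[
 \norm{g(x)-G(x-\xs)}\le B\norm{x-\xs}^2\qquad\text{if }\norm{x-\xs}\le1/B .
\]
\end{assumption}

\begin{assumption}[Noise]\label{as:2}
In every model, $\norm{\epsilon(\xs,\xi)}_{\psi_1}\le B$, $\norm{S^{-1}}\le B$,
and
\[
 \norm{\epsilon(x,\xi)-\epsilon(\xs,\xi)}_{\psi_1}\le B\norm{x-\xs}
 \qquad\text{if }\norm{x-\xs}\le1/B .
\]
\end{assumption}

\begin{assumption}[Pilot]\label{as:3}
For each $n$ there is a procedure that makes $n$ queries and, in every model of
$\fC$, returns a point within $B/\sqrt n$ of $\xs$ with probability at least
$3/4$.
\end{assumption}

Assumption~\ref{as:3} is the only global condition. Up to the value of $B$, it
is necessary for $\mathcal R_T(\fC)\to0$, since $\bar z_n$ is then a pilot for
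large $n$. It holds in the usual strongly monotone setting. Suppose that
$\langle g(x),x-\xs\rangle\ge\mu\norm{x-\xs}^2$ and $\E\norm{H(x,\xi)}^2\le M^2$
on a known ball containing $\xs$. Then the projected Robbins--Monro recursion
with step sizes $1/(\mu k)$ has mean squared error at most $M^2/(\mu^2n)$
\cite[Section~2.1]{NJLS}, and Markov's inequality applies.

The lower bounds use a small subclass.

\begin{definition}[Gaussian class]
The class $\fC_0$ consists of the models
\[
 H(x,\xi)=\bigl(g_\circ(x^1),x^2,\dots,x^d\bigr)+\xi,\qquad \xi\sim N(0,I),
\]
where $x^1,\dots,x^d$ are the coordinates of $x$, and $g_\circ$ is infinitely
differentiable, has its root in $[-1,1]$, and satisfies $1/2\le g_\circ'\le2$
and $|g_\circ''|\le1$.
\end{definition}

This class satisfies all three assumptions with $B$ depending only on $d$.

\section{Main Results}\label{sec:main}

\begin{theorem}[Minimax rate]\label{thm:minimax}
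Let $\fC\supseteq\fC_0$ satisfy Assumptions~\ref{as:1}--\ref{as:3}. For all
sufficiently large $T$,
\[
 c\,T^{-1/3}\le\mathcal R_T(\fC)\le C\,T^{-1/3}(\log T)^\kappa .
\]
\end{theorem}

This combines Theorems~\ref{thm:upper} and~\ref{thm:lower} below.

\subsection{Upper Bounds}

Time is divided into epochs $m=m_0,m_0+1,\dots$. Within epoch $m$ we write
$K=K_m=4^m$. The epoch has $K$ blocks of $K^2$ consecutive steps. In each block,
$s=m^6K$ steps at arbitrary fixed positions are \emph{side steps}, and the other
$\ell=K^2-s$ are \emph{main steps}. Put
\[
 \nu=\frac{K^2}{\ell},\qquad \varrho=\frac1{6\sqrt K},\qquad D=d(m+1),
\]
and, for the levels $j=0,\dots,m$,
\[
 q_j=2^{j-m},\qquad h_j=\sqrt{q_j/K},\qquad \Lambda_j=m^4Kq_j .
\]
Thus $q_0=K^{-1/2}$ and $q_m=1$. Vectors in $\R^D$ are split into $m+1$
components in $\R^d$, one for each level, and $d\times D$ matrices are split in
the same way.

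\medskip
\noindent\textit{\textbf{Preparing an epoch.}}
The following quantities for epoch $m$ are computed during epoch $m-1$. The
queries in (P1)--(P3) use side steps of that epoch.
\begin{itemize}
\item[(P1)] Run the pilot $m^2$ times with $K^2$ queries each. Let $\tilde x$ be
the coordinatewise median of the results.
\item[(P2)] For each level $j$ and coordinate vector $e_k$, query each of the
points $\tilde x\pm h_je_k$ exactly $m^4K^2/2$ times. The $k$th column of
$\hat G_j$ is the difference of the two average responses divided by $2h_j$. Set
$\Gamma_1=[\sqrt{\Lambda_0}\,\hat G_0,\dots,\sqrt{\Lambda_m}\,\hat G_m]$.
\item[(P3)] Repeat level $j=m$ with fresh samples. Let $A$ be the inverse of the
resulting matrix, or zero if it is singular.
\item[(P4)] Let $\bar x$ and $\bar H$ be the averages of the main queries and
main responses of epoch $m-1$. Let $\hat x$ be the projection of
$\bar x-A\bar H$ onto the ball of radius $m/K$ about $\tilde x$.
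\end{itemize}
This takes $O(dm^5K^2)$ queries. We fix $m_0=m_0(d)$ so large that, in every
epoch, $s\le K^2/2$ and the preparation uses at most a quarter of the side
steps. An unused side step queries the point that it reports and ignores the
response. In epoch $m_0$ we take $\hat x=0$, $A=0$ and $\Gamma_1=0$.

\begin{algo}[One epoch]\label{alg}
Start with $P_1=I\in\R^{D\times D}$ and $u_{j,1}=0\in\R^d$ for all $j$. In block
$t=1,\dots,K$, do the following.
\begin{enumerate}
\item Form the vectors in $\R^D$
\begin{equation}\label{eq:pv}
 p_t=\Pi_\varrho\Bigl(\frac{u_{0,t}}{\sqrt{\Lambda_0}},0,\dots,0\Bigr),\qquad
 v_t=\Pi_\varrho\Bigl(0,\frac{u_{1,t}-u_{0,t}}{\sqrt{\Lambda_1}},\dots,
 \frac{u_{m,t}-u_{m-1,t}}{\sqrt{\Lambda_m}}\Bigr).
\end{equation}
\item At every main step, query $x^{(t)}=\hat x+\Pi_1(u_{0,t})/K$. Denote the
responses by $H_{t,1},\dots,H_{t,\ell}$.
\item Put $z^{(t)}=\hat x+(u_{m,t}-A\Gamma_tv_t)/K$. Report
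$\Pi_K(z^{(t)}-\nu AH_{t,k})$ at the $k$th main step and $\Pi_K(z^{(t)})$ at
each side step.
\item At the end of the block, set $y_t=(\nu/K)\sum_kH_{t,k}$ and update
\begin{align}
 w_t&=u_{m,t}-A(y_t+\Gamma_tv_t),&
 u_{j,t+1}&=(1-q_j)u_{j,t}+q_jw_t,\label{eq:wu}\\
 \gamma_t&=\frac{P_tv_t}{1-p_t^\top P_tv_t},&
 P_{t+1}&=(I+\gamma_tp_t^\top)P_t(I+p_t\gamma_t^\top)+\gamma_t\gamma_t^\top,
 \label{eq:gP}\\
 \Gamma_{t+1}&=\Gamma_t-(y_t-\Gamma_tp_t)\gamma_t^\top .\label{eq:Gamma}
\end{align}
\end{enumerate}
\end{algo}

Apart from the pilot, the algorithm is deterministic, uses no model parameter
other than $d$, and stores $O(d^2\log^2n)$ numbers at time $n$.

\begin{theorem}[Brownian approximation]\label{thm:upper}
Under Assumptions~\ref{as:1}--\ref{as:3}, in every model of $\fC$ the reports of
Algorithm~\ref{alg} can be coupled with a Brownian motion $Z$ on $[0,\infty)$
with covariance $\Sigma$ so that, for all $T\ge2$,
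\begin{equation}\label{eq:strong}
 \Pp\Bigl(\max_{n\le T}\Bigl\lVert\sum_{i\le n}(z_i-\xs)-Z(n)\Bigr\rVert
 >CT^{1/6}(\log T)^\kappa\Bigr)\le Ce^{-c(\log T)^2}.
\end{equation}
In particular, $\dP(\Phi_T,Z_\star)\le CT^{-1/3}(\log T)^\kappa$.
\end{theorem}

\noindent\textit{\textbf{How the algorithm works.}}
The reports in block $t$ average to $\hat x+w_t/K$, and $u_{m,t}=w_{t-1}$. If
the block's queries were made at $\hat x+w_{t-1}/K$, then $w_t$ could be a
Newton iterate with unit step size. This would cause almost no smoothing, but
the queries would fluctuate enough for the quadratic remainder to accumulate.
The algorithm therefore queries at the slow moving average $u_{0,t}$. The term
$\Gamma_tv_t$ extrapolates the response from $u_{0,t}$ to $u_{m,t}$ through the
intermediate averages. Each level has its own Jacobian estimate, because slow
increments need a small bias and fast increments need a small variance.

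The errors of these estimates are too large to ignore. If the estimates were
held fixed, the output would gradually reveal those errors. The update
\eqref{eq:Gamma} removes exactly the part that has been revealed, and $P_t$
records the covariance of what remains. The extrapolation error then acts as
fresh noise in every block.

\medskip
\noindent\textit{\textbf{Consequences and scope.}}
Fix a unit vector $e$ and a level $1-\alpha$. For a scalar path $f$, put
\[
 \mathsf N(f)=\Bigl(\int_0^1\{f(r)-rf(1)\}^2\,dr\Bigr)^{1/2}.
\]
The quantity $\mathsf N(e^\top\Phi_T)$ does not involve $\xs$. Let $c_\alpha$ be
the $(1-\alpha)$-quantile of $|W(1)|/\mathsf N(W)$ for standard Brownian
motion $W$.

\begin{corollary}[Random scaling]\label{cor:rs}
Uniformly over $\fC$, the interval
$e^\top\bar z_T\pm c_\alpha\mathsf N(e^\top\Phi_T)/\sqrt T$ covers $e^\top\xs$
with probability $1-\alpha+O(T^{-1/3}(\log T)^\kappa)$.
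\end{corollary}

One might insist that the path be formed from the query points themselves. This
does not change the rate, although the device we use places occasional queries
far from the root.

\begin{corollary}[Reports equal to queries]\label{cor:queries}
If the pilot's queries and output lie in the ball of radius $B$ about the
origin, then the conclusions of Theorem~\ref{thm:upper} also hold for an
algorithm with $z_n=x_n$ for all $n$.
\end{corollary}

Algorithm~\ref{alg} is designed to identify the optimal exponent. Its constants
and its starting epoch are very large, and we make no claim about its
performance at practical sample sizes.

\subsection{Lower Bounds}

\subsubsection{Error due to the unknown slope}

\begin{theorem}[Lower bound for all algorithms]\label{thm:lower}
There are absolute constants $c>0$ and $T_0$ such that
$\mathcal R_T(\fC_0)\ge cT^{-1/3}$ for all $T\ge T_0$.
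\end{theorem}

\begin{proof}[Proof idea]
Suppose that the error is below $\delta$, and start from $g(x)=x$. A bump of
width about $T^{-1/4}$ moves the root by about $T^{-1/2}$. Accuracy at the
endpoint in both models forces all but a fraction $O(\delta)$ of the information
about this bump to be collected. This limits how far the queries can spread. A
second bump changes the slope at the root by a multiple of $\sqrt\delta$. If
$\delta^3T$ is small, the queries cannot detect it. A quadratic-variation
statistic of $\Phi_T$ does detect it, which is a contradiction. See
Appendix~\ref{app:lower}.
\end{proof}

\subsubsection{Error due to pathwise linearization}

\begin{theorem}[Linearization barrier]\label{thm:barrier}
There are absolute constants $c>0$ and $T_0$ such that, for every $T\ge T_0$ and
every algorithm, some model in $\fC_0$ satisfies
\[
 \Pp\Bigl(\max_{n\le T}\Bigl\lVert\Phi_T(n/T)
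 +\frac1{\sqrt T}\sum_{i\le n}G^{-1}\epsilon(\xs,\xi_i)\Bigr\rVert
 >cT^{-1/4}\Bigr)\ge\frac1{100}.
\]
\end{theorem}

\begin{proof}[Proof idea]
If the curvature is unknown, following the noise requires the queries to stay
close to the root. If the slope is unknown, it requires their partial sums to
cancel the noise quickly. These two requirements are incompatible below the
scale $T^{-1/4}$. See Appendix~\ref{app:barrier}.
\end{proof}

In the worst case, then, the Brownian motion in Theorem~\ref{thm:upper} cannot
be the one that approximates the noise.

\section{Proofs of the Upper Bounds}\label{sec:upper}

Most of the proof concerns one epoch $m\ge m_0+2$. We compare the algorithm
with a reference recursion whose innovations are exactly i.i.d.\ Gaussian, and
then pass from block sums to the full path.

\subsection{Probability and coupling tools}

An event holds \emph{with overwhelming probability} (w.o.p.) if its complement
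has probability at most $Ce^{-cm^2}$. For deterministic $\theta>0$, we write
$X\prec\theta$, or $X=O_\prec(\theta)$, if $\norm X\le Cm^\kappa\theta$ w.o.p.
Since $K=4^m$, such bounds survive maxima over polynomially many (in $K$)
indices, and we always understand them uniformly in the indices. In proving
them, we may assume that $m$ exceeds a constant depending on $d$ and $B$.

\begin{lemma}[Zaitsev's coupling]\label{lem:kmt}
Under Assumption~\ref{as:2}, for $n\ge2$ the samples $\xi_1,\dots,\xi_n$ can be
coupled with a Brownian motion $W$ with covariance $S$ so that
\[
 \Bigl\lVert\,\max_{k\le n}\Bigl\lVert\sum_{i\le k}\epsilon(\xs,\xi_i)-W(k)
 \Bigr\rVert\,\Bigr\rVert_{\psi_1}\le C\log n .
\]
\end{lemma}

We apply this lemma only to disjoint, deterministic groups of samples. Each
Brownian motion is a function of its group and of an independent uniform
variable, which we regard as part of the group.

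\begin{lemma}[Martingale sums]\label{lem:mart}
Let $Y_t$ be martingale differences with at most $dD$ entries. Suppose that
their conditional $\psi_1$ norms are bounded by predictable $s_t\in[0,\infty]$,
and that $\sum_ts_t^2\prec\theta^2$. Then
$\max_t\norm{\sum_{k\le t}Y_k}\prec\theta$.
\end{lemma}

\begin{lemma}[Gain recursion]\label{lem:gain}
Let $\norm{p_t},\norm{v_t}\le\varrho$ for $t\le K$, and define $\gamma_t,P_t$ by
\eqref{eq:gP} with $P_1=I$. Then $P_t$ is positive semidefinite, and
\[
 \norm{P_t}\le2,\qquad\norm{P_{t+1}-P_t}\le\frac1K,\qquad
 \norm{\gamma_t}\le4\varrho,\qquad\norm{\gamma_t-P_tv_t}\le C\varrho^3 .
\]
Let $\Delta$ denote the difference between two such systems. For any
$\tau\le K$, with $\norm f_2=(\sum_{t\le\tau}\norm{f_t}^2)^{1/2}$, we have
$\norm{\Delta\gamma}_2\le C(\norm{\Delta p}_2+\norm{\Delta v}_2)$.
\end{lemma}

These three lemmas are proved in Appendix~\ref{app:aux}. The next one is the
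reason for the form of \eqref{eq:gP} and \eqref{eq:Gamma}. Write
$E\sim\mathcal N(P)$ if $E$ is a centered Gaussian $d\times D$ matrix with
$\E[(E\phi)(E\phi')^\top]=(\phi^\top P\phi')S$ for all $\phi,\phi'\in\R^D$.

\begin{lemma}[Gaussian decoupling]\label{lem:dec}
Let $E\sim\mathcal N(P)$ and $\omega\sim N(0,S)$ be independent. Let
$p,v\in\R^D$ satisfy $p^\top Pv\ne1$, and put $\gamma=Pv/(1-p^\top Pv)$. Then
\[
 \omega+Ev\qquad\text{and}\qquad E'=E-(\omega-Ep)\gamma^\top
\]
are independent. The first has law $N(0,(1+v^\top Pv)S)$, and
$E'\sim\mathcal N(P')$ with
$P'=(I+\gamma p^\top)P(I+p\gamma^\top)+\gamma\gamma^\top$.
\end{lemma}

\begin{proof}
The variables are jointly Gaussian, and
$E'\phi=E(I+p\gamma^\top)\phi-(\gamma^\top\phi)\omega$. This gives the marginal
laws. The covariance between $E'\phi$ and $\omega+Ev$ is
$\phi^\top\{Pv+\gamma\,p^\top Pv-\gamma\}S$, which vanishes by the choice of
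$\gamma$.
\end{proof}

\subsection{Analysis of one epoch}

Let $\cF_0$ be generated by all randomness before epoch $m$, except the samples
used in (P2) for epoch $m$. The main steps of epoch $m-1$ do not use those
samples, so $\tilde x$, $A$ and $\hat x$ are $\cF_0$-measurable. For $t\ge1$,
let $\cF_t$ be generated by $\cF_0$, the (P2) samples, and the main samples of
blocks $1,\dots,t-1$. Thus $\cF_t$ describes the start of block $t$, and
``predictable'' below means that the $t$th term is $\cF_t$-measurable.

\begin{proposition}\label{prop:epoch}
Let $U(i)$ be the sum of $z-\xs$ over the first $i$ steps of epoch $m$. There is
an $\cF_{K+1}$-measurable Brownian motion $Z^{(m)}$ on $[0,K^3]$, with
covariance $\Sigma$ and independent of $\cF_0$, such that
$\max_i\norm{U(i)-Z^{(m)}(i)}\prec K^{1/2}$.
\end{proposition}

The proof has five steps.

\subsubsection*{Step 1: Initial errors and exact recursions}

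By Assumption~\ref{as:3} and Hoeffding's inequality, w.o.p.\ more than half of
the pilot runs succeed, and then $\norm{\tilde x-\xs}\le\sqrt dB/K$. In that
case the ball in (P4) contains $\xs$, and every main query of the epoch is
within $(2m+1)/K$ of $\xs$.

Let $b_j=\E[\hat G_j\mid\cF_0]-G$. Since $h_j\ge K^{-3/4}$,
Assumption~\ref{as:1} gives $b_j\prec h_j$. Define
\[
 \beta=[\sqrt{\Lambda_j}\,b_j]_{j=0}^m,\qquad
 E_t=\Gamma_t-[\sqrt{\Lambda_j}\,G]_{j=0}^m-\beta .
\]
Each column of $E_1$ is a signed sum of $m^4K^2$ noise vectors, divided by
$m^2K$. Replacing their query points by $\xs$ changes the column by
$O_\prec(h_j)$, by Assumption~\ref{as:2} and Lemma~\ref{lem:mart}. Now apply
Lemma~\ref{lem:kmt} to each group of repeated queries. We obtain
$E_1^\circ\sim\mathcal N(I)$, independent of $\cF_0$, with
\begin{equation}\label{eq:E1}
 E_1-E_1^\circ\prec K^{-1/2},\qquad \beta^{(j)}\prec q_j,
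\end{equation}
where a superscript $(j)$ denotes the level-$j$ component.

In the same way, the matrix in (P3) equals $G+O_\prec(K^{-1/2})$. Hence
$\norm A,\norm{A^{-1}}\le2B$ w.o.p. The main queries of epoch $m-1$ are within
$O_\prec(1/K)$ of $\xs$, and their number is of order $K^3$. Therefore
$\bar H=G(\bar x-\xs)+O_\prec(K^{-3/2})$, and
\[
 \bar x-A\bar H-\xs=(I-AG)(\bar x-\xs)+O_\prec(K^{-3/2})\prec K^{-3/2}.
\]
The projection in (P4) does not increase this error. Thus
\begin{equation}\label{eq:Ja}
 J\coloneqq I-AG\prec K^{-1/2},\qquad a\coloneqq KG(\hat x-\xs)\prec K^{-1/2}.
\end{equation}

Let $\xi_{t,1},\dots,\xi_{t,\ell}$ be the main samples of block $t$. By
Lemma~\ref{lem:kmt} and Brownian scaling, there are independent Brownian motions
$W_t$ on $[0,K^2]$, with covariance $S$, such that
\begin{equation}\label{eq:Wt}
 \Bigl\lVert\,\max_{n\le\ell}\Bigl\lVert\sum_{k\le n}\epsilon(\xs,\xi_{t,k})
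 -\nu^{-1/2}W_t(\nu n)\Bigr\rVert\,\Bigr\rVert_{\psi_1}\le Cm .
\end{equation}
Put $\omega_t=W_t(K^2)/K\sim N(0,S)$ and
\begin{equation}\label{eq:pi}
 \pi_t=K\{g(x^{(t)})-G(x^{(t)}-\xs)\}
 +\Bigl\{\frac\nu K\sum_k\epsilon(x^{(t)},\xi_{t,k})-\omega_t\Bigr\}.
\end{equation}
The second term is a martingale difference. When $\norm{x^{(t)}-\xs}\le1/B$, its
conditional $\psi_1$ norm is at most $C(\norm{x^{(t)}-\xs}+m^6/K)$. This follows
from Assumption~\ref{as:2}, \eqref{eq:Wt}, and $\nu-1\le2m^6/K$.

Call block $t$ \emph{regular} if the projections defining $p_t$, $v_t$ and
$x^{(t)}$ do not change their arguments. In a regular block,
\begin{gather*}
 y_t=Gu_{0,t}+a+\omega_t+\pi_t,\qquad
 \Gamma_tp_t=Gu_{0,t}+(E_t+\beta)p_t,\\
 \Gamma_tv_t=G(u_{m,t}-u_{0,t})+(E_t+\beta)v_t .
\end{gather*}
Since $u_{m,t}=w_{t-1}$, with $w_0=0$, the updates become
\begin{align}
 w_t&=Jw_{t-1}-A\{a+\omega_t+(E_t+\beta)v_t+\pi_t\},\label{eq:w}\\
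 E_{t+1}&=E_t-(\omega_t-E_tp_t+f_t)\gamma_t^\top,\qquad
 f_t\coloneqq a+\pi_t-\beta p_t.\label{eq:E}
\end{align}
Finally, let $V_t=\sum_{k\le t}v_k$, which is predictable. Summing \eqref{eq:wu}
gives $\sum_{k\le t}u_{j,k}=\sum_{k\le t}w_k-u_{j,t+1}/q_j$. So if blocks
$1,\dots,t$ are regular, then $V_t^{(0)}=0$ and
\begin{equation}\label{eq:V}
 V_t^{(j)}=\frac1{\sqrt{\Lambda_j}}
 \Bigl(\frac{u_{j-1,t+1}}{q_{j-1}}-\frac{u_{j,t+1}}{q_j}\Bigr),
 \qquad1\le j\le m .
\end{equation}

\subsubsection*{Step 2: The Gaussian reference recursion}

Define a reference system, marked by $\circ$, as follows. It starts from
$E_1^\circ$, $P_1^\circ=I$, $w_0^\circ=0$ and $u_{j,1}^\circ=0$. It uses
\eqref{eq:pv}, \eqref{eq:gP} and the update of $u$ in \eqref{eq:wu}. In every
block, it uses \eqref{eq:w} without $\pi_t$ and \eqref{eq:E} without $f_t$. Put
\[
 \sigma_t=(1+v_t^{\circ\top}P_t^\circ v_t^\circ)^{1/2}\in[1,1+1/K],\qquad
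 \zeta_t=(\omega_t+E_t^\circ v_t^\circ)/\sigma_t .
\]
Then
\begin{equation}\label{eq:wref}
 w_t^\circ=Jw_{t-1}^\circ-A(a+\sigma_t\zeta_t+\beta v_t^\circ).
\end{equation}
Hence $p_t^\circ,v_t^\circ,P_t^\circ$ and $\sigma_t$ are measurable with respect
to $\mathcal G_t=\cF_0\vee\sigma(\zeta_1,\dots,\zeta_{t-1})$.

Suppose that $E_t^\circ\sim\mathcal N(P_t^\circ)$ given $\mathcal G_t$, as is
true for $t=1$. The vector $\omega_t$ is independent of
$(\mathcal G_t,E_t^\circ)$. By Lemma~\ref{lem:dec}, given $\mathcal G_t$, the
variables $\zeta_t\sim N(0,S)$ and
$E_{t+1}^\circ\sim\mathcal N(P_{t+1}^\circ)$ are independent. So the hypothesis
holds at $t+1$. By induction,
\begin{equation}\label{eq:iid}
 \zeta_1,\dots,\zeta_K\text{ are i.i.d.\ }N(0,S)
 \text{ and independent of }\cF_0 .
\end{equation}
Since $\norm{P_t^\circ}\le2$, we also have $E_t^\circ\prec1$.

Equations \eqref{eq:E1}, \eqref{eq:Ja} and \eqref{eq:wref} give first
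$w_t^\circ\prec1$ and then $w_t^\circ+A\zeta_t\prec K^{-1/2}$. Thus
\[
 u_{j,t}^\circ=-A\sum_{k<t}q_j(1-q_j)^{t-1-k}\zeta_k+O_\prec(K^{-1/2}).
\]
The sum is Gaussian with covariance at most $q_jS$, and
$\sqrt{q_j}\ge K^{-1/4}$. Consequently, w.o.p.,
\begin{equation}\label{eq:u}
 \norm{u_{j,t}^\circ}\le Cm\sqrt{q_j}\qquad(0\le j\le m,\ t\le K+1).
\end{equation}
Under this bound, the arguments of the projections in \eqref{eq:pv} have norm at
most $C/\sqrt{mK}$, and $\norm{u_{0,t}^\circ}\le CmK^{-1/4}$. So for large $m$
every reference block is regular. By \eqref{eq:V},
\begin{equation}\label{eq:Vb}
 V_t^{\circ(j)}\prec\frac1{q_j\sqrt K}\le1 .
\end{equation}

\subsubsection*{Step 3: Comparison with the reference recursion}

Write $\Delta X=X-X^\circ$. Let $\tau$ be the first $t$ such that
$\sum_{k\le t}\norm{\Delta w_k}^2>K^{-1/2}$, or $K$ if there is none. The event
$\{t\le\tau\}$ is predictable. In this step, $t\le\tau$ and $\norm\cdot_2$ is
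the norm of Lemma~\ref{lem:gain}.

The vector $\Delta u_{j,t}$ is a geometric average of the $\Delta w_k$ with
$k<t$. The Cauchy--Schwarz and Young inequalities give
\[
 \norm{\Delta u_{j,t}}\le\sqrt{q_j}\,K^{-1/4},\qquad
 \norm{\Delta u_j}_2\le K^{-1/4}.
\]
The first bound shows that \eqref{eq:u} also holds for $u_{j,t}$. So w.o.p.\
blocks $1,\dots,\tau$ are regular, and $V_t=V_{t-1}+v_t\prec1$. Moreover,
$x^{(t)}-\xs\prec K^{-5/4}$, so \eqref{eq:pi} and Lemma~\ref{lem:mart} give
\begin{equation}\label{eq:pib}
 \pi_t\prec K^{-1},\qquad\sum_{k\le t}\pi_k\prec K^{-1/2},\qquad
 \beta p_t=b_0u_{0,t}\prec K^{-1}.
\end{equation}
Projections are $1$-Lipschitz and $\sum_j\Lambda_j^{-1}\le2K^{-1/2}$. The second
bound and Lemma~\ref{lem:gain} therefore yield, deterministically,
\begin{equation}\label{eq:design}
 \norm{\Delta p}_2+\norm{\Delta v}_2+\norm{\Delta\gamma}_2\le CK^{-1/2}.
\end{equation}

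We next show that
\begin{equation}\label{eq:f}
 \sum_{k\le t}f_k\gamma_k^\top\prec K^{-1/2},\qquad
 \sum_{k\le t}f_k\gamma_k^\top V_k\prec K^{-1/2}.
\end{equation}
Since $f_k-a\prec K^{-1}$ and $\norm{\gamma_k}\le4\varrho$, the contribution of
$f_k-a$ has the required size. Since $a\prec K^{-1/2}$ and
$\norm{\gamma_k-P_kv_k}\le C\varrho^3$, it remains to prove that
$\sum_{k\le t}P_kv_k\prec1$ and $\sum_{k\le t}v_k^\top P_kV_k\prec1$. Use
\[
 P_kv_k=P_k(V_k-V_{k-1}),\qquad
 2v_k^\top P_kV_k=V_k^\top P_kV_k-V_{k-1}^\top P_kV_{k-1}+v_k^\top P_kv_k .
\]
Both claims follow by summation by parts, because $V_k\prec1$,
$\sum_k\norm{P_{k+1}-P_k}\le1$ and $\sum_k\norm{v_k}^2\le1$.

Subtracting the two versions of \eqref{eq:E} gives
\[
 \Delta E_{t+1}=\Delta E_1+\sum_{k\le t}\bigl\{\Delta E_k\,p_k\gamma_k^\top
 +E_k^\circ\,\Delta(p_k\gamma_k^\top)-\omega_k\Delta\gamma_k^\top
 -f_k\gamma_k^\top\bigr\}.
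\]
The last three terms each have sums that are $O_\prec(K^{-1/2})$. For
$E_k^\circ\Delta(p_k\gamma_k^\top)$, use Cauchy--Schwarz and \eqref{eq:design}.
For $\omega_k\Delta\gamma_k^\top$, use Lemma~\ref{lem:mart} and
\eqref{eq:design}. For $f_k\gamma_k^\top$, use \eqref{eq:f}. As
$\norm{p_k\gamma_k^\top}\le1/K$, Gronwall's inequality and \eqref{eq:E1} give
\begin{equation}\label{eq:dE}
 \max_{t\le\tau+1}\norm{\Delta E_t}\prec K^{-1/2}.
\end{equation}
Subtracting the two versions of \eqref{eq:w} gives
\[
 \Delta w_t=J\Delta w_{t-1}
 -A\{\pi_t+\Delta E_t\,v_t+(E_t^\circ+\beta)\Delta v_t\}.
\]
Since $\norm J\le1/2$ w.o.p., the bounds \eqref{eq:pib}, \eqref{eq:design} and
\eqref{eq:dE} imply $\norm{\Delta w}_2\prec K^{-1/2}$.

This is much smaller than $K^{-1/4}$. So w.o.p.\ the threshold defining $\tau$
is never crossed, and all the bounds of this step hold for $t\le K$. In
addition, $\Delta u_{j,t}\prec\sqrt{q_j/K}$ for $t\le K+1$. By \eqref{eq:V},
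\eqref{eq:Vb} and \eqref{eq:E1},
\begin{equation}\label{eq:dV}
 \Delta V_t\prec K^{-1/2},\qquad V_t^{(j)}\prec\frac1{q_j\sqrt K},\qquad
 \beta V_t\prec K^{-1/2}.
\end{equation}

\subsubsection*{Step 4: Partial sums at the ends of blocks}

Put $c_k=\gamma_k^\top V_k$, a predictable scalar. Summation by parts and
\eqref{eq:E} give
\[
 \sum_{k\le t}E_kv_k=E_{t+1}V_t+\sum_{k\le t}(\omega_k-E_kp_k+f_k)c_k .
\]
The same identity holds in the reference system without $f_k$. By
\eqref{eq:design} and \eqref{eq:dV}, we have $c_k\prec K^{-1/2}$ and
$\norm{\Delta c}_2\prec K^{-1/2}$. The difference between the two identities
consists of four terms, each of which is $O_\prec(K^{-1/2})$:
\begin{itemize}
\item $\Delta(E_{t+1}V_t)$, by \eqref{eq:dE} and \eqref{eq:dV};
\item $\sum\omega_k\Delta c_k$, by Lemma~\ref{lem:mart};
\item $\sum\Delta(E_kp_kc_k)$, by \eqref{eq:design}, \eqref{eq:dE} and
Cauchy--Schwarz;
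\item $\sum f_kc_k$, by \eqref{eq:f}.
\end{itemize}
Also $\sum_{k\le t}(\sigma_k-1)\zeta_k\prec K^{-1/2}$, by Lemma~\ref{lem:mart}
in the filtration $(\mathcal G_k)$. Therefore
\[
 \sum_{k\le t}(\omega_k+E_kv_k)=\sum_{k\le t}\zeta_k+O_\prec(K^{-1/2}).
\]
Summing \eqref{eq:w}, and using \eqref{eq:pib} and \eqref{eq:dV}, we get
\[
 AG\sum_{k\le t}w_k+Jw_t
 =-A\Bigl\{ta+\sum_{k\le t}\zeta_k+O_\prec(K^{-1/2})\Bigr\},
\]
where $Jw_t\prec K^{-1/2}$.

All unprojected reports are $O_\prec(1)$, so w.o.p.\ the projection $\Pi_K$
changes none of them. The reports in block $t$ then sum to $K^2\hat x+Kw_t$.
Hence
\begin{equation}\label{eq:ends}
 U(tK^2)=K\Bigl(\sum_{k\le t}w_k+tG^{-1}a\Bigr)
 =-KG^{-1}\sum_{k\le t}\zeta_k+O_\prec(K^{1/2}).
\end{equation}

\subsubsection*{Step 5: Fluctuations inside a block}

Let $n(i)$ be the number of main steps among the first $i$ steps of block $t$.
Then $|\nu n(i)-i|\le s$. After these $i$ steps, $U$ differs from the linear
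interpolation of its values at the ends of the block by
\begin{equation}\label{eq:inside}
 -A\Bigl\{\nu\sum_{k\le n(i)}H_{t,k}
 -\frac i{K^2}\,\nu\sum_{k\le\ell}H_{t,k}\Bigr\}.
\end{equation}
The mean field contributes $(\nu n(i)-i)g(x^{(t)})\prec1$ to the expression in
braces. Replacing $\epsilon(x^{(t)},\cdot)$ by $\epsilon(\xs,\cdot)$ changes it
by $O_\prec(K\cdot K^{-5/4})$. On intervals of length $s$, the process $W_t$
oscillates by $O_\prec(\sqrt s)$. By \eqref{eq:Wt}, the expression in braces
therefore equals $\widetilde W_t(i)+O_\prec(K^{1/2})$, where
\[
 \widetilde W_t(i)=W_t(i)-\frac i{K^2}W_t(K^2)\prec K .
\]
Since $A-G^{-1}\prec K^{-1/2}$, the quantity \eqref{eq:inside} equals
$-G^{-1}\widetilde W_t(i)+O_\prec(K^{1/2})$.

For real $i\in[0,K^2]$, define
\[
 Z^{(m)}\bigl((t-1)K^2+i\bigr)
 =-G^{-1}\Bigl\{K\sum_{k<t}\zeta_k+\frac iK\zeta_t+\widetilde W_t(i)\Bigr\}.
\]
The Brownian bridges $\widetilde W_t$ are independent of one another and of
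$(\cF_0,E_1^\circ,\omega_1,\dots,\omega_K)$. The latter variables determine all
the $\zeta_k$. By \eqref{eq:iid}, $Z^{(m)}$ is thus a Brownian motion with
covariance $\Sigma$, independent of $\cF_0$. Together with \eqref{eq:ends}, this
proves Proposition~\ref{prop:epoch}.\qed

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The field $\cF_{K+1}$ of one epoch is contained in the field $\cF_0$ of the
next. The processes $Z^{(m)}$ are therefore independent. Concatenate them, using
independent Brownian pieces for the first two epochs, to obtain $Z$.

It suffices to treat large $T$. Let step $T$ lie in epoch $M$. Then
$K_M\le4T^{1/3}$ and $M$ is of order $\log T$. In epoch $m$ we always have
$\norm{z_i-\xs}\le K_m+B$. The epochs $m\le M/8$ thus contribute at most
$CK_M^{1/2}$ to the partial sums. Their total length is at most $CK_M^{3/8}$, so
during them $\norm Z\le K_M^{1/2}$ outside an event of probability $Ce^{-cM^2}$.

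Apply Proposition~\ref{prop:epoch} to each epoch with $M/8<m\le M$. The errors
sum to at most $CM^\kappa K_M^{1/2}$, and the failure probabilities sum to at
most $Ce^{-cM^2}$. This proves \eqref{eq:strong}.

Outside an event of probability $Ce^{-c(\log T)^2}$, the process $Z$ oscillates
by at most $\log T$ on each unit interval in $[0,T]$. Therefore $\Phi_T$ is
uniformly within $CT^{-1/3}(\log T)^\kappa$ of $T^{-1/2}Z(T\,\cdot)$, except
with probability $Ce^{-c(\log T)^2}$. The latter path has the law of $Z_\star$,
which gives the Prokhorov bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rs}]
Coverage is the event $F(e^\top\Phi_T)\le0$, where
$F(f)=|f(1)|-c_\alpha\mathsf N(f)$. This functional is Lipschitz in the uniform
norm. We have $e^\top\Sigma e\ge B^{-3}$, and the endpoint of a Brownian motion
is independent of its bridge. So $F(e^\top Z_\star)$ has a density bounded by
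$C$. The coupling above gives the claim.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:queries}]
Spread the preparatory queries evenly over the blocks. Place the side steps so
that every preparatory query is followed by an unused side step, and every $K$th
step of a block is an unused side step. At each unused side step $n$, the report
$z_n$ is known in advance. Query the point $x_n$ for which
$\sum_{i\le n}x_i=\sum_{i\le n}z_i$, and ignore the response. The sequence
$(z_n)$ is unchanged.

Between two such steps there are at most $K$ main steps and at most one bounded
preparatory query. At a main step, $x_i-z_i=\nu AH_{t,k}+O_\prec(1/K)$. By
Lemma~\ref{lem:mart}, $\sum_{i\le n}(x_i-z_i)\prec K^{1/2}$ throughout epoch
$m$. This sum is also bounded deterministically by $CK^2$, which covers the
epochs $m\le M/8$. Hence \eqref{eq:strong} holds with $x_i$ in place of $z_i$.
\end{proof}

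\section{Related Work}\label{sec:related}

\subsection*{Quantitative trajectory approximations}

The closest work is \cite{LLZ}, from which we take the question, the metric and
the quadratic-remainder condition. Its upper bound allows martingale-difference
noise with finitely many moments, which we do not treat. Its lower bounds
concern the Polyak--Ruppert recursion. Xie, Jin, Liang, and Zhang \cite{XJLZ}
obtain almost-sure Gaussian approximations for that recursion. Their best
linearization remainder for nonlinear models is about $n^{1/3}$ on the scale of
the partial sums, whereas the error in \eqref{eq:strong} is about $n^{1/6}$.
Strong approximations for SGD with a constant step size appear in
\cite{KW,LLRW}. We know of no earlier lower bound on the path-space rate that
holds for all algorithms.

\subsection*{Gaussian approximation at a fixed time}

For nonlinear Polyak--Ruppert averaging, Zhang and Xie \cite{ZX} show that
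$T^{-1/4}$ is the sharp Wasserstein rate at the endpoint over polynomial step
sizes. Butyrin et al.\ \cite{BMNS} give sharp bounds over convex sets for linear
SA. Our lower bounds use the whole path and do not limit what is possible at a
single time.

\subsection*{Origins of the techniques}

Estimating the slope during SA goes back to Venter \cite{Venter}; see also Lai
and Robbins \cite{LR}. Lemma~\ref{lem:dec} is related to the splitting of a
Gaussian statistic into independent parts \cite{RY,LDWR}. The fact that a drift
with zero conditional mean leaves a process Brownian in its own filtration is
the innovations principle of filtering theory \cite{Kailath}. It is also the
mechanism of hidden trading in Kyle's model \cite{Kyle}. We use these ideas to
cancel the visible effect of Jacobian errors inside a feedback loop. The lower
bounds use Le Cam's method of comparing nearby models \cite{LeCam}.

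\section{Conclusion}

For nonlinear root finding with one evaluation per sample, the best possible
Brownian approximation of the error path has order $T^{-1/3}$, up to logarithms.
Algorithmic smoothing can be reduced well below its size under Polyak--Ruppert
averaging. What limits every algorithm is the cost of learning the slope while
remaining efficient for the root.

We have not determined the exact logarithmic factor or the dependence on the
dimension. The optimal rates under heavy tails, Markovian data or additional
smoothness remain open. Our lower bounds do not apply if a sample can be
evaluated at several points or if Jacobians are observed. It would also be
useful to find a simpler algorithm that attains the optimal exponent with
moderate constants.

\begin{thebibliography}{99}\small
\bibitem{BMNS} B.~Butyrin, E.~Moulines, A.~Naumov, and S.~Samsonov. Sharp
Gaussian approximation for Polyak--Ruppert averaged linear stochastic
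approximation. arXiv:2611.15442, 2026.
\bibitem{Kailath} T.~Kailath. An innovations approach to least-squares
estimation, Part I. \emph{IEEE Trans. Automat. Control} 13:646--655, 1968.
\bibitem{KW} J.~Keslin and W.~B. Wu. Strong Gaussian approximation of constant
learning rate SGD: bias and trajectory inference. arXiv:2610.14567, 2026.
\bibitem{Kyle} A.~S. Kyle. Continuous auctions and insider trading.
\emph{Econometrica} 53:1315--1335, 1985.
\bibitem{LR} T.~L. Lai and H.~Robbins. Adaptive design and stochastic
approximation. \emph{Ann. Statist.} 7:1196--1221, 1979.
\bibitem{LeCam} L.~Le Cam. \emph{Asymptotic Methods in Statistical Decision
Theory}. Springer, 1986.
\bibitem{Lee} S.~Lee, Y.~Liao, M.~H. Seo, and Y.~Shin. Fast and robust online
inference with stochastic gradient descent via random scaling.
\emph{Proc. AAAI}, 2022.
\bibitem{LDWR} J.~Leiner, B.~Duan, L.~Wasserman, and A.~Ramdas. Data fission:
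splitting a single data point. arXiv:2112.11079, 2021.
\bibitem{LLRW} J.~Li, Z.~Lou, S.~Richter, and W.~B. Wu. Stochastic gradient
descent: a nonlinear time series perspective. arXiv:2610.20894, 2026.
\bibitem{LLZ23} X.~Li, J.~Liang, and Z.~Zhang. Online statistical inference for
nonlinear stochastic approximation with Markovian data. arXiv:2302.07690, 2023.
\bibitem{LLZ} X.~Li, J.~Liang, and Z.~Zhang. Weak convergence rates for
partial-sum processes of nonlinear stochastic approximation.
arXiv:2609.40338, 2026.
\bibitem{NJLS} A.~Nemirovski, A.~Juditsky, G.~Lan, and A.~Shapiro. Robust
stochastic approximation approach to stochastic programming.
\emph{SIAM J. Optim.} 19:1574--1609, 2009.
\bibitem{PJ} B.~T. Polyak and A.~B. Juditsky. Acceleration of stochastic
approximation by averaging. \emph{SIAM J. Control Optim.} 30:838--855, 1992.
\bibitem{RY} D.~G. Rasines and G.~A. Young. Splitting strategies for
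post-selection inference. \emph{Biometrika} 110:597--614, 2023.
\bibitem{RM} H.~Robbins and S.~Monro. A stochastic approximation method.
\emph{Ann. Math. Statist.} 22:400--407, 1951.
\bibitem{Ruppert} D.~Ruppert. Efficient estimations from a slowly convergent
Robbins--Monro process. Technical report, Cornell University, 1988.
\bibitem{Venter} J.~H. Venter. An extension of the Robbins--Monro procedure.
\emph{Ann. Math. Statist.} 38:181--190, 1967.
\bibitem{XJLZ} C.~Xie, K.~Jin, J.~Liang, and Z.~Zhang. Asymptotic time-uniform
inference for parameters in averaged stochastic approximation.
arXiv:2410.15057, 2024.
\bibitem{Z98} A.~Yu. Zaitsev. Multidimensional version of the results of
Koml\'os, Major and Tusn\'ady for vectors with finite exponential moments.
\emph{ESAIM Probab. Stat.} 2:41--108, 1998.
\bibitem{Z02} A.~Yu. Zaitsev. Estimates for the strong approximation in
multidimensional central limit theorem. \emph{Proc. ICM 2002}, Vol.~III,
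107--116. arXiv:math/0304373.
\bibitem{ZX} Y.~Zhang and Q.~Xie. Gaussian approximation in Wasserstein-$p$:
Markovian martingale differences and stochastic approximation.
arXiv:2609.09480, 2026.
\end{thebibliography}

\appendix

\section{Proofs of Auxiliary Lemmas}\label{app:aux}

\begin{proof}[Proof of Lemma~\ref{lem:kmt}]
We use Zaitsev's theorem \cite{Z98}, in the form of
\cite[Theorem~2 and Section~3]{Z02}. Let $Y$ be centered with identity
covariance, and suppose that for some $\tau\ge1$,
\[
 |\E\langle Y,v\rangle^2\langle Y,u\rangle^{k-2}|
 \le\tfrac12k!\,\tau^{k-2}\norm u^{k-2}\norm v^2
 \qquad(u,v\in\R^d,\ k\ge3).
\]
Then $n\ge2$ independent copies of $Y$ can be coupled with independent standard
Gaussian vectors so that the largest distance $R$ between their partial sums
satisfies $\E e^{c'R}\le n^{C'}$. Here $c',C'$ depend only on $d$ and $\tau$.

The vector $Y=S^{-1/2}\epsilon(\xs,\xi)$ has $\E\norm Y^k\le2k!\,B^{3k/2}$, so
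the condition holds with $\tau$ depending only on $B$. Jensen's inequality gives
$\norm R_{\psi_1}\le C\log n$. Multiply by $S^{1/2}$ and join the Gaussian
partial sums by independent Brownian bridges.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mart}]
Choose $\theta'=Cm^\kappa\theta$ so that $\sum_ts_t^2\le\theta'^2$ w.o.p. Delete
all terms from the first $t$ for which $\sum_{k\le t}s_k^2>\theta'^2$ onward.
This operation is predictable, and w.o.p.\ it deletes nothing.

A centered scalar variable with $\psi_1$ norm at most $s_t$ has moment
generating function at most $e^{C\lambda^2s_t^2}$ for $|\lambda|s_t\le c$. Apply
the maximal inequality to the resulting exponential supermartingale, with
$\lambda=\pm c/\theta'$. The partial sums of each entry exceed $m^2\theta'$ in
absolute value with probability at most $Ce^{-cm^2}$. A union bound over the
$dD\le Cm$ entries completes the proof.
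\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gain}]
Positive semidefiniteness is clear from \eqref{eq:gP}. If $\norm{P_t}\le2$, then
$|p_t^\top P_tv_t|\le2\varrho^2\le1/18$. This gives the two bounds on
$\gamma_t$. Also
\[
 P_{t+1}-P_t=\gamma_tp_t^\top P_t+P_tp_t\gamma_t^\top
 +(1+p_t^\top P_tp_t)\gamma_t\gamma_t^\top
\]
has norm at most $36\varrho^2=1/K$. By induction,
$\norm{P_t}\le1+(t-1)/K\le2$ for $t\le K+1$.

For two systems, put $r_t=\norm{\Delta p_t}+\norm{\Delta v_t}$. The same
formulas give
\[
 \norm{\Delta\gamma_t}\le C(r_t+\varrho\norm{\Delta P_t}),\qquad
 \norm{\Delta P_{t+1}}\le(1+C\varrho^2)\norm{\Delta P_t}+C\varrho r_t .
\]
Since $K\varrho^2\le1$, Gronwall's inequality and Cauchy--Schwarz yield
$\max_{t\le\tau}\norm{\Delta P_t}\le C\norm r_2$. Hence
$\norm{\Delta\gamma}_2\le C\norm r_2$.
\end{proof}

\section{Proofs of the Lower Bounds}

Notation in this appendix is independent of Section~\ref{sec:upper}, and
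constants are absolute. It suffices to take $d=1$. Indeed, an algorithm can
simulate the responses in the other coordinates from its seed, and projection
onto the first coordinate does not increase $\dP$.

Fix an algorithm. Let $\cF_n$ be generated by its seed and its first $n$
responses. We compare each model with $g_0(x)=x$, and write $\Pp_i$ for the law
of the seed and responses under the mean field $g_i$. Put
\[
 \chi(u)=\exp\{-u^2/(1-u^2)\}\ \text{ for }|u|<1,\qquad
 \chi(u)=0\ \text{ otherwise}.
\]
This function is smooth and even, with $\chi(0)=1$ and
$1-\chi(u)\ge\min(u^2,1)$. Fix $A\ge1$ bounding the absolute values of the
second derivatives of $\chi(u)$ and $u\chi(u)$.

\subsection{Two testing lemmas}

\begin{lemma}[Change of measure]\label{lem:com}
Let $\mu_n=(g_i-g_0)(x_n)$, and let $\tau\le T$ be a stopping time. If
$\Pp_0(\sum_{n\le\tau}\mu_n^2\le10^{-4})\ge0.95$, then
$\Pp_0(\cA)\le2\Pp_i(\cA)+0.06$ for all $\cA\in\cF_\tau$.
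\end{lemma}

\begin{proof}
Under $\Pp_0$, the likelihood ratio on $\cF_\tau$ is
$L=\exp\sum_{n\le\tau}(\mu_n\xi_n-\mu_n^2/2)$. Stop the martingale
$\sum\mu_n\xi_n$ just before $\sum\mu_n^2$ exceeds $10^{-4}$. By Chebyshev's
inequality, the stopped sum exceeds $1/2$ in absolute value with probability at
most $4\cdot10^{-4}$. Hence $\Pp_0(L<1/2)\le0.06$. Finally,
$\Pp_0(\cA\cap\{L\ge1/2\})\le2\Pp_i(\cA)$.
\end{proof}

\begin{lemma}[Reading the volatility]\label{lem:vol}
For $0<\delta\le1/100$, define the seminorm
\[
 Q(f)=\Bigl(\frac1\delta\int_0^{1-\delta}\{f(t+\delta)-f(t)\}^2\,dt\Bigr)^{1/2}.
\]
There is an absolute constant $C_0$ with the following property. If $W$ is
standard Brownian motion, $0<\sigma\le1$, and $\dP(X,\sigma W)<\delta$, then
$\Pp(|Q(X)-\sigma|>C_0\sqrt\delta)\le0.02$.
\end{lemma}

\begin{proof}
Extend $W$ to $[0,\infty)$, and define
\[
 I(b)=\frac1\delta\int_0^b\{W(s+\delta)-W(s)\}^2ds,\qquad
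 \Omega=\frac1\delta\int_0^1\sup_{|u|\le2\delta^2}
 \{W(s+\delta+u)-W(s+\delta)\}^2ds .
\]
For $b\le1$ we have $\E I(b)=b$ and $\operatorname{Var}I(b)\le4\delta$. Also
$\E\Omega\le C\delta$. So with probability at least $0.99$, both $I(1-2\delta)$
and $I(1)$ are within $C\sqrt\delta$ of $1$, and $\Omega\le C\delta$.

Work on this event, and let $f$ be any path with $\dS(f,\sigma W)<\delta$. There
is a time change $\lambda$ with slopes in $[e^{-\delta},e^\delta]$ such that
$\sup|f-\sigma W\circ\lambda|<\delta$. Thus
$|Q(f)-\sigma Q(W\circ\lambda)|\le2\sqrt\delta$. Moreover,
\[
 |\lambda(t+\delta)-\lambda(t)-\delta|\le2\delta^2,\qquad
 1-2\delta\le\lambda(1-\delta)\le1 .
\]
Minkowski's inequality and the substitution $s=\lambda(t)$ give
\[
 e^{-\delta/2}\sqrt{I(1-2\delta)}-e^{\delta/2}\sqrt\Omega
 \le Q(W\circ\lambda)\le e^{\delta/2}\bigl(\sqrt{I(1)}+\sqrt\Omega\bigr).
\]
Hence $|Q(f)-\sigma|\le C_0\sqrt\delta$ for all such $f$ at once. For
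$\cA=\{f:|Q(f)-\sigma|>C_0\sqrt\delta\}$, this shows that
$\Pp(\sigma W\in\cA^\delta)\le0.01$. Therefore
$\Pp(X\in\cA)\le0.01+\delta\le0.02$.
\end{proof}

\subsection{Lower bound from the unknown slope}\label{app:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put $\delta=c_*T^{-1/3}$, where $c_*>0$ is a small constant chosen below, and
let $T$ be large. Suppose that $\dP(\Phi_T,Z_\star)<\delta$ for every model in
$\fC_0$.

\smallskip
\noindent\textit{Step 1: Efficiency limits the spread of the queries.}
Let $r=\sqrt A\,T^{-1/4}$ and
\[
 g_1(x)=x-T^{-1/2}\chi(x/r).
\]
Then $|g_1''|\le1$, and this model belongs to $\fC_0$. Its root is
$T^{-1/2}\{1+O(T^{-1/2})\}$, and its slope there is $1+O(T^{-1/2})$.

Let $Y=T^{-1/2}\sum_{n\le T}z_n$, and let $N$ be standard Gaussian. Time changes
fix the endpoint of a path. So for every function $\phi$ that is bounded by $2$
and $2$-Lipschitz,
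\begin{equation}\label{eq:BL}
 |\E_0\phi(Y)-\E\phi(N)|+|\E_1\phi(Y)-\E\phi(N+1)|\le C\delta .
\end{equation}
Let $L_n$ be the likelihood ratio of $\Pp_1$ to $\Pp_0$ on $\cF_n$. Put
\[
 F(L)=\frac L{1+L}=\min_w\{w^2+L(1-w)^2\},
\]
where the minimum is attained at $w=F(L)$. Take $w(y)=F(e^{y-1/2})$, and recall
that $e^{y-1/2}$ is the likelihood ratio of $N(1,1)$ to $N(0,1)$. By
\eqref{eq:BL},
\begin{equation}\label{eq:F}
 \E_0F(L_T)\le\E_0w(Y)^2+\E_1(1-w(Y))^2\le\E F(e^{N-1/2})+C\delta .
\end{equation}

Let $\mu_n=-T^{-1/2}\chi(x_n/r)$ and $R_n=1-\sum_{k\le n}\mu_k^2\in[0,1]$.
Define
\[
 f(l,s)=\E F(e^{l+\sqrt sN-s/2}).
\]
Under $\Pp_0$, the increment of $\log L_n$ is conditionally
$N(-\mu_n^2/2,\mu_n^2)$. Hence $f(\log L_n,R_n)$ is a martingale, with initial
value $f(0,1)=\E F(e^{N-1/2})$. Thus \eqref{eq:F} says that
\[
 \E_0\{f(\log L_T,0)-f(\log L_T,R_T)\}\le C\delta .
\]
With $X=e^{l+\sqrt sN-s/2}$, we have
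\[
 \partial_sf(l,s)=\tfrac12\E[X^2F''(X)]=-\E\frac{X^2}{(1+X)^3}.
\]
This is negative everywhere, and at most $-c$ for $|l|\le10$ and $s\le1$.
Therefore $\E_0[R_T\mathbf 1\{|\log L_T|\le10\}]\le C\delta$. Chebyshev's
inequality gives $\Pp_0(|\log L_T|>10)\le0.02$. Since
$TR_T=\sum_n\{1-\chi(x_n/r)^2\}$, Markov's inequality yields an absolute
constant $C_1$ such that
\begin{equation}\label{eq:spread}
 \Pp_0\Bigl(\sum_{n\le T}\min(x_n^2/r^2,1)\le C_1\delta T\Bigr)\ge0.95 .
\end{equation}

\smallskip
\noindent\textit{Step 2: The queries cannot detect a change of slope.}
Let $\eta=5C_0\sqrt\delta$, $h=A\eta$, and
\[
 g_2(x)=x+\eta x\chi(x/h).
\]
Then $|g_2''|\le1$, and this model belongs to $\fC_0$. Its root is $0$, and its
slope there is $1+\eta$. For large $T$ we have $h\ge r$, so
\[
 (g_2-g_0)(x)^2\le\eta^2\min(x^2,h^2)\le\eta^2h^2\min(x^2/r^2,1).
\]
On the event in \eqref{eq:spread},
\[
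 \sum_{n\le T}(g_2-g_0)(x_n)^2\le A^2(5C_0)^4C_1\delta^3T=A^2(5C_0)^4C_1c_*^3 .
\]
Choose $c_*$ so that this is at most $10^{-4}$. Lemma~\ref{lem:com} gives
\begin{equation}\label{eq:indist}
 \Pp_0(\cA)\le2\Pp_2(\cA)+0.06\qquad(\cA\in\cF_T).
\end{equation}

\smallskip
\noindent\textit{Step 3: The path does detect it.}
The models $g_0$ and $g_2$ have the same root, so $\Phi_T$ is the same statistic
in both. Its targets are $W$ and $W/(1+\eta)$. Their volatilities differ by at
least $\eta/2>2C_0\sqrt\delta$. By Lemma~\ref{lem:vol}, the event
$\cA=\{|Q(\Phi_T)-1|\le C_0\sqrt\delta\}$ satisfies $\Pp_0(\cA)\ge0.98$ and
$\Pp_2(\cA)\le0.02$. This contradicts \eqref{eq:indist}.
\end{proof}

\subsection{Lower bound for pathwise linearization}\label{app:barrier}

\begin{proof}[Proof of Theorem~\ref{thm:barrier}]
Put $b=c_*T^{1/4}$, $\rho=b^{-1/2}/200$ and $\eta=\rho/A$. Suppose that in every
model of $\fC_0$, with probability greater than $0.99$,
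\begin{equation}\label{eq:lin}
 \Bigl|\sum_{i\le n}(z_i-\xs+\xi_i/G)\Bigr|\le b\qquad\text{for all }n\le T .
\end{equation}
Define
\[
 \varphi(x)=\frac{\rho^2}A\{1-\chi(x/\rho)\},\qquad\psi(x)=x\chi(x/\rho),
 \qquad g_3=g_0+\varphi,\qquad g_4=g_0+\eta\psi .
\]
For large $T$, both models belong to $\fC_0$ and have root $0$. Their slopes
there are $1$ and $1+\eta$. Also $0\le\varphi\le\rho^2$ and $\psi^2\le A\varphi$.

Let $U_n=\sum_{i\le n}z_i$, and let $M_n$ be the sum of the first $n$ responses
minus $\sum_{i\le n}x_i$. Put $\Psi_n=\sum_{i\le n}\psi(x_i)$. In the models
$g_0$, $g_3$ and $g_4$ respectively, the inequality in \eqref{eq:lin} reads
\begin{equation}\label{eq:three}
 |U_n+M_n|\le b,\qquad
 \Bigl|U_n+M_n-\sum_{i\le n}\varphi(x_i)\Bigr|\le b,\qquad
 \Bigl|U_n+\frac{M_n-\eta\Psi_n}{1+\eta}\Bigr|\le b .
\end{equation}
Each of these is an $\cF_n$-measurable condition.

Let $\tau$ be the first $n$ with $\sum_{i\le n}\varphi(x_i)>2b$, or $T$ if there
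is none. Then $\sum_{i\le\tau}\varphi(x_i)\le3b$. Both
$\sum_{i\le\tau}\varphi(x_i)^2$ and $\sum_{i\le\tau}\eta^2\psi(x_i)^2$ are thus
at most $3\rho^2b\le10^{-4}$. Apply Lemma~\ref{lem:com} to the events that the
second or the third inequality fails at some $n\le\tau$. With
$\Pp_0$-probability at least $1-0.01-2(0.08)>0.8$, all three inequalities in
\eqref{eq:three} hold for all $n\le\tau$.

On this event, the first two inequalities give
$\sum_{i\le\tau}\varphi(x_i)\le2b$, so $\tau=T$. Together with the third, we get
\[
 \sum_{n\le T}\psi(x_n)^2\le2Ab,\qquad
 \max_{n\le T}|M_n+\Psi_n|\le\frac{4b}\eta\le Cb^{3/2}.
\]
Take $\lfloor T/k\rfloor\le32Ab$ consecutive intervals of length
$k=\lfloor T/(16Ab)\rfloor$. By Cauchy--Schwarz, the squared increments of $M$
over these intervals sum to at most
\[
 Cb\cdot b^3+2k\sum_{n\le T}\psi(x_n)^2\le(Cc_*^4+1/4)\,T .
\]
For small $c_*$, this is less than $T/2$.

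Under $\Pp_0$, however, $M$ is a standard Gaussian random walk. The same sum is
then $k$ times a chi-square variable with $\lfloor T/k\rfloor\to\infty$ degrees
of freedom. It exceeds $T/2$ with probability tending to one, which is a
contradiction.
\end{proof}

\end{document}
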